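\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hs}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcounter{remark}
\newenvironment{remark}{\par\medskip\refstepcounter{remark}\textbf{Remark \theremark.} }{\par}

\begin{document}

\title{On a short proof of the entanglement-assisted coding theorem for
infinite-dimensional quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Holevo--Shirokov formula for the
entanglement-assisted classical capacity of an arbitrary quantum channel with
an arbitrary linear constraint. The lower bound is obtained by permuting the
sender's halves of $n$ entangled pairs and comparing $n$ with $n-1$. The upper
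bound is obtained from one chain rule. Both arguments use only basic properties
of the relative entropy and do not depend on the dimension. Typical subspaces,
hypothesis testing, conditional entropy and approximations of the channel are
not needed.
\end{abstract}

\section{Introduction}

Entanglement shared in advance can raise the rate at which a quantum channel
transmits classical information. In finite dimensions the best such rate is the
maximal quantum mutual information of the channel. This is the
Bennett--Shor--Smolin--Thapliyal theorem \cite{BSST}, see also \cite{H02}.

In infinite dimensions the input states are usually subject to a condition
\begin{equation}\label{lc}
\Tr\rho F\le E,
\end{equation}
where the positive self-adjoint operator $F$ represents a resource such as
energy. Holevo \cite{H04} extended the theorem to this setting under
assumptions on $F$ and on the output entropy. Holevo and Shirokov
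\cite[Theorem 1]{HS} removed all these assumptions. Their lower bound uses dense
coding on typical subspaces, with approximations of the input state and of the
channel. Their upper bound uses an infinite-dimensional conditional entropy, a
further approximation, and the subadditivity and concavity of the mutual
information.

Two simpler approaches to the lower bound are known. The first is the
position-based coding of Anshu, Jain and Warsi \cite{AJW}, extended to separable
spaces by Khabbazi Oskouei, Mancini and Wilde \cite{OMW} and streamlined by
Cheng \cite{Ch}. It combines an operator inequality for the decoder with the
asymptotics of quantum hypothesis testing. The second is due to Shor \cite{Sh},
who encoded by sign changes and permutations and estimated the resulting
$\chi$-quantity by the method of types. It was developed by Wang and Hayashi
\cite{WH}, and Wang \cite[Theorem 2]{W} has recently shown that permutations
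alone suffice, by bounding the correlations that survive averaging over them.
The estimates in this second approach are finite-dimensional.

We use the same encoding as Wang, but replace these estimates by one inequality
valid in any dimension. If $c_n$ is the $\chi$-quantity obtained by randomly
permuting the $A'$-parts of $n$ copies of a state $\tau$ of a system $A'B$, then
\begin{equation}\label{key}
c_n\ge c_{n-1}+H\left(\tau\,\big\|\,\tfrac1n\tau+
\left(1-\tfrac1n\right)\tau_{A'}\otimes\tau_B\right).
\end{equation}
As $n\to\infty$, the last term is bounded below in the limit by the mutual
information of $\tau$, and the lower bound follows. The constraint needs no
attention, since permutations do not change the input state of the channel.

Both steps in the proof of (\ref{key}) have precedents. Revealing a random
permutation one value at a time is the idea of Shor's Lemma 2 in \cite{Sh}.
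Discarding all systems but one pair, which produces the mixture in (\ref{key}),
is a step in the proof of the convex-split lemma of Anshu, Devabathini and Jain
\cite{ADJ}; Beigi and Gohari \cite{BG} use a similar step for the collision
relative entropy. The contribution here is their combination with lower
semicontinuity. Our upper bound is the familiar chain-rule argument (cf.\
\cite{AC,H02,Bo}), arranged so that no entropies are subtracted and subadditivity
and concavity need not be proved separately.

Section 3 contains the whole proof of the theorem, for the expression of the
capacity with which \cite{HS} works. No coding theorem is used there. In
Section 4 we also derive the operational form of the result. Like
\cite{H04,Sh,WH}, we use the unassisted coding theorem for this passage, so we
obtain no finite-length error bounds of the kind given in \cite{AJW,OMW,Ch}.
The Appendix recalls why two standard identities hold in infinite dimensions.

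\section{Preliminaries}

All Hilbert spaces are separable, of finite or infinite dimension. A
\emph{channel} is a completely positive trace-preserving linear map on
trace-class operators. Marginals of a state are indicated by subscripts.
Logarithms are binary.

We write $H(\rho\|\sigma)\in[0,+\infty]$ for the relative entropy of two states.
An \emph{ensemble} $\{\pi_i,\rho_i\}$ is a finite family of states with positive
probabilities. Its $\chi$-quantity is
\[
\chi(\{\pi_i,\rho_i\})=\sum_i\pi_iH(\rho_i\|\bar\rho),\qquad
\bar\rho=\sum_i\pi_i\rho_i ,
\]
and $\chi_\Psi(\{\pi_i,\rho_i\})$ stands for $\chi(\{\pi_i,\Psi[\rho_i]\})$.

We use the following standard properties of the relative entropy \cite{L,OP}.
\begin{itemize}
\item \emph{Monotonicity}: $H(\Psi[\rho]\|\Psi[\sigma])\le H(\rho\|\sigma)$ for
every channel $\Psi$. Hence $H(\rho\|\sigma)$ does not change if both arguments
are transformed by the same isometry or tensored with the same state.
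\item \emph{Lower semicontinuity} in the pair $(\rho,\sigma)$, in the trace norm.
\item \emph{Additivity over finite direct sums}:
$H(\bigoplus_i\pi_i\rho_i\|\bigoplus_i\pi_i\sigma_i)=\sum_i\pi_iH(\rho_i\|\sigma_i)$.
\end{itemize}
We also need Donald's identity and the chain rule \cite[Ch.~5]{OP}:
\begin{align}
\sum_i\pi_iH(\rho_i\|\sigma)&=\chi(\{\pi_i,\rho_i\})+H(\bar\rho\|\sigma),
\label{donald}\\
H(\omega_{XY}\|\alpha\otimes\beta)&=H(\omega_X\|\alpha)+
H(\omega_{XY}\|\omega_X\otimes\beta).\label{chain}
\end{align}
They hold in $[0,+\infty]$ for arbitrary states (see the Appendix).

Let $\Phi$ be a channel from $A$ to $A'$, and let $\psi$ be a pure state of $AB$
with $\psi_A=\rho$. The \emph{quantum mutual information} is
\begin{equation}\label{mi}
I(\rho,\Phi)=H(\tau\|\tau_{A'}\otimes\tau_B),\qquad
\tau=(\Phi\otimes\Id_B)[\psi].
\end{equation}
It does not depend on the choice of $B$ and $\psi$, since any two purifications
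are related by an isometry between the supports of their $B$-marginals. For
every state $\xi$ of a system $CA$ we have
\begin{equation}\label{ext}
H\big((\Id_C\otimes\Phi)[\xi]\,\big\|\,\xi_C\otimes\Phi[\xi_A]\big)\le I(\xi_A,\Phi).
\end{equation}
Indeed, purify $\xi$ by a system $D$, take $B=CD$ in (\ref{mi}) and discard $D$.

Let $F$ be a positive self-adjoint operator in $\Hs_A$. The value
$\Tr\rho F\in[0,+\infty]$ is the mean of $F$ defined by its spectral measure; it
is affine in $\rho$. For a state $\omega$ of $A^n=A_1\dots A_n$, the constraint
$\Tr\,\omega F^{(n)}\le nE$ with
$F^{(n)}=F\otimes\dots\otimes I+\dots+I\otimes\dots\otimes F$ reads
\begin{equation}\label{constraint}
\sum_{j=1}^n\Tr\,\omega_{A_j}F\le nE.
\end{equation}
We assume that (\ref{lc}) holds for some state, since otherwise there are no
admissible inputs.

\section{The entanglement-assisted classical capacity}

To use the channel $n$ times, the sender and the receiver share a pure state of
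$A^nB^n$, where the system $B$ may be chosen freely. With probability
$\pi_\lambda$ the sender applies an encoding channel $\mathcal E_\lambda$ to
$A^n$, which turns the shared state into a state $\omega_\lambda$. Then $A^n$ is
sent through $\Phi^{\otimes n}$. Let $\mathcal P^{(n)}$ be the set of all
ensembles $\{\pi_\lambda,\omega_\lambda\}$ of this form whose average state
satisfies (\ref{constraint}). As in \cite{HS}, the entanglement-assisted
capacity is
\begin{equation}\label{cea}
C_{\rm ea}(\Phi,F,E)=\lim_{n\to\infty}\frac1n\,C^{(n)}_{\rm ea},\qquad
C^{(n)}_{\rm ea}=\sup_{\mathcal P^{(n)}}
\chi_{\Phi^{\otimes n}\otimes\Id}(\{\pi_\lambda,\omega_\lambda\}).
\end{equation}

\begin{theorem}[Holevo and Shirokov]\label{main}
For every channel $\Phi$ and every positive self-adjoint operator $F$ the limit
in (\ref{cea}) exists in $[0,+\infty]$, and
\begin{equation}\label{formula}
C_{\rm ea}(\Phi,F,E)=\sup_{\rho:\,\Tr\rho F\le E}I(\rho,\Phi).
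\end{equation}
\end{theorem}

\textbf{Proof.} We begin with the inequality ``$\ge$''. Fix a state $\rho$
satisfying (\ref{lc}), and take $\psi$ and $\tau$ as in (\ref{mi}). Let the
parties share $\psi^{\otimes n}$. The sender chooses a permutation $g\in S_n$
uniformly at random and permutes $A_1,\dots,A_n$ accordingly. For every $g$ the
state of $A^n$ is $\rho^{\otimes n}$, so this ensemble belongs to
$\mathcal P^{(n)}$.

Since $\Phi^{\otimes n}$ commutes with permutations, the receiver obtains the
state $\tau_g$ which results from $\tau^{\otimes n}$ when $A'_1,\dots,A'_n$ are
permuted by $g$. Put
\[
\theta_n=\frac1{n!}\sum_{g\in S_n}\tau_g,\qquad
c_n=\chi(\{1/n!,\tau_g\}).
\]
The state $\theta_n$ is invariant under permutations of $A'_1,\dots,A'_n$. Hence
$H(\tau_g\|\theta_n)$ does not depend on $g$, and so it equals $c_n$ for every $g$.

Let $n\ge2$. The states $\tau_g$ with $g(n)=n$ are the states
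$\tau_h\otimes\tau$, $h\in S_{n-1}$. Taken with equal probabilities, they have
the average $\theta_{n-1}\otimes\tau$ and the $\chi$-quantity $c_{n-1}$. Identity
(\ref{donald}) for this ensemble, with $\sigma=\theta_n$, gives
\[
c_n=c_{n-1}+H(\theta_{n-1}\otimes\tau\,\|\,\theta_n).
\]
In the last term discard everything except $A'_nB_n$. The first argument becomes
$\tau$. The state $\tau_g$ becomes $\tau$ if $g(n)=n$, which has probability
$1/n$. Otherwise it becomes $\tau_{A'}\otimes\tau_B$, because $A'_n$ and $B_n$
then come from different copies of $\tau$. By monotonicity,
\begin{equation}\label{step}
c_n\ge c_{n-1}+d_n,\qquad
d_n=H\left(\tau\,\big\|\,\tfrac1n\tau+
\left(1-\tfrac1n\right)\tau_{A'}\otimes\tau_B\right).
\end{equation}
Since $c_1=d_1=0$, we get $c_n\ge d_1+\dots+d_n$. By lower semicontinuity,
$\liminf_n d_n\ge H(\tau\|\tau_{A'}\otimes\tau_B)=I(\rho,\Phi)$. Therefore
\begin{equation}\label{lower}
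\liminf_{n\to\infty}\frac1n\,C^{(n)}_{\rm ea}\ge
\liminf_{n\to\infty}\frac{c_n}n\ge I(\rho,\Phi),
\end{equation}
whether the right side is finite or not.

We turn to the inequality ``$\le$''. The encodings do not affect the receiver's
system, so Lemma \ref{upper} below, with $B^n$ in place of $B$, applies to every
ensemble in $\mathcal P^{(n)}$. By (\ref{constraint}), the state $\rho$ in that
lemma satisfies (\ref{lc}). Hence, for every $n$, the value
$C^{(n)}_{\rm ea}/n$ does not exceed the right side of (\ref{formula}).

\begin{lemma}\label{upper}
Let $\{\pi_\lambda,\omega_\lambda\}$ be an ensemble of states of
$BA_1\dots A_n$ which all have the same marginal $\sigma$ on $B$. Then
\[
\chi_{\Id\otimes\Phi^{\otimes n}}(\{\pi_\lambda,\omega_\lambda\})\le
nI(\rho,\Phi),\qquad\text{where}\quad
\rho=\sum_{\lambda,j}\frac{\pi_\lambda}n\,(\omega_\lambda)_{A_j}.
\]
\end{lemma}

\textbf{Proof of the lemma.} Denote the left side by $\chi$ and put
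$\beta=\Phi[\rho]$. For $0\le j\le n$ let $\Omega_\lambda^j$ be the marginal of
$(\Id\otimes\Phi^{\otimes n})[\omega_\lambda]$ on $C_j=BA'_1\dots A'_j$. In
particular, $\Omega^0_\lambda=\sigma$. Apply (\ref{donald}), and then apply
(\ref{chain}) $n$ times to split off $A'_n,\dots,A'_1$ in turn. As
$H(\Omega^0_\lambda\|\sigma)=0$, this gives
\begin{equation}\label{sum}
\chi\le\sum_\lambda\pi_\lambda H(\Omega^n_\lambda\|\sigma\otimes\beta^{\otimes n})
=\sum_\lambda\sum_{j=1}^n\pi_\lambda
H(\Omega^j_\lambda\|\Omega^{j-1}_\lambda\otimes\beta).
\end{equation}
Let $\xi_{\lambda j}$ be the state of $C_{j-1}A_j$ obtained from
$\omega_\lambda$ by applying $\Phi$ to each of $A_1,\dots,A_{j-1}$ and discarding
$A_{j+1},\dots,A_n$. Its marginals are $\Omega^{j-1}_\lambda$ and
$(\omega_\lambda)_{A_j}$, and
$(\Id\otimes\Phi)[\xi_{\lambda j}]=\Omega^j_\lambda$. Collect these states into
one state
\[
\xi=\bigoplus_{\lambda,j}\frac{\pi_\lambda}n\,\xi_{\lambda j}\quad\text{on}\quad
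\Hs_C\otimes\Hs_A,\qquad \Hs_C=\bigoplus_{\lambda,j}\Hs_{C_{j-1}} .
\]
Then $\xi_A=\rho$. By additivity over direct sums, the right side of (\ref{sum})
equals $nH\big((\Id_C\otimes\Phi)[\xi]\,\|\,\xi_C\otimes\beta\big)$, which is at
most $nI(\rho,\Phi)$ by (\ref{ext}). The lemma and the theorem are proved.
$\square$

\begin{remark}
If $\dim\Hs_A=\infty$, the lower bound is even shorter and shows that
$C_{\rm ea}(\Phi,F,E)=C^{(1)}_{\rm ea}$. Identify $\Hs_A$ with
$\Hs_A^{\otimes m}$ and use the encoding of \cite{AJW}: the parties share
$\psi^{\otimes m}$, and the sender transmits only the $j$-th of her $m$ factors,
with $j$ uniformly distributed. In the $j$-th term of the $\chi$-quantity discard
everything except $A'B_j$. Monotonicity gives $C^{(1)}_{\rm ea}\ge d_m$, and it
remains to let $m\to\infty$.
\end{remark}

\section{Relation to the operational definition}

In \cite{HS} the expression (\ref{cea}) is derived from the operational
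definition by reference to \cite{H04}. For completeness we show directly that
(\ref{formula}) holds for that definition too.

A \emph{code} of length $l$ and size $N$ consists of a shared pure state of
$A^lB^l$, of $N$ encoding channels, each producing an input that satisfies
(\ref{constraint}) with $n=l$, and of a measurement on the receiver's side. A
rate $R$ is \emph{achievable} if there are codes of length $l$ and size at least
$2^{lR}$ whose maximal error probability tends to zero as $l\to\infty$.

We use the Holevo--Schumacher--Westmoreland theorem \cite{H98,SW} in its basic
form. \emph{Let $\{\pi_i,\sigma_i\}$ be an ensemble in a finite-dimensional space
and $0<r<\chi(\{\pi_i,\sigma_i\})$. Then there are families of at least $2^{mr}$
words $(i_1,\dots,i_m)$, and measurements which identify the word from the state
$\sigma_{i_1}\otimes\dots\otimes\sigma_{i_m}$, with maximal error probability
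tending to zero as $m\to\infty$.}

\begin{proposition}
The supremum of achievable rates equals the right side of (\ref{formula}).
\end{proposition}

\textbf{Proof.} Let $\rho$ satisfy (\ref{lc}) and let $0<R<I(\rho,\Phi)$. By
(\ref{lower}), $c_n>nR$ for some $n$. By relation (\ref{approx}) in the Appendix
there is a channel $\Pi$ with finite-dimensional output such that
$\chi(\{1/n!,\Pi[\tau_g]\})>nR$. Apply the quoted theorem to this ensemble, with
some $r>nR$ and $m=\lfloor l/n\rfloor$. Let the parties share $\psi^{\otimes l}$.
To send the word $(g_1,\dots,g_m)$, the sender permutes her $i$-th block of $n$
systems by $g_i$. The receiver applies $\Pi$ to each block, ignores the remaining
systems and performs the measurement. The input state is always
$\rho^{\otimes l}$, and $mr\ge lR$ for large $l$. Hence $R$ is achievable.

Conversely, take a code of length $l$ and size $N$ with error probability
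$\varepsilon$, and make its messages equiprobable. Fano's inequality and
monotonicity under the receiver's measurement give
$(1-\varepsilon)\log N\le1+C^{(l)}_{\rm ea}$. So no achievable rate exceeds
$C_{\rm ea}(\Phi,F,E)$, and Theorem \ref{main} applies. $\square$

\begin{remark}
In \cite{H04} the shared state is required to have finite entanglement entropy.
This changes nothing, because the supremum in (\ref{formula}) may be taken over
states of finite rank. Indeed, let $\rho=\sum_ip_i|e_i\rangle\langle e_i|$ be the
spectral decomposition of an infinite-rank state satisfying (\ref{lc}), with all
$p_i>0$. Move the weight $\sum_{i>k}p_i$ to a single vector $e_i$, $i>k$, whose
energy does not exceed the weighted mean energy of this tail. The resulting
finite-rank states $\rho_k$ satisfy (\ref{lc}), and their purifications converge
to $\sum_i\sqrt{p_i}\,e_i\otimes e_i$. By lower semicontinuity,
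$\liminf_kI(\rho_k,\Phi)\ge I(\rho,\Phi)$.
\end{remark}

\section{Appendix: Two identities for the relative entropy}

In finite dimensions, (\ref{donald}) and (\ref{chain}) follow by expanding
$H(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$ and using
$\log(\alpha\otimes\beta)=\log\alpha\otimes I+I\otimes\log\beta$ on the supports.
If a support condition fails, both sides are infinite.

In general, take finite-rank projectors $P_k\uparrow I$ and a fixed pure state
$\rho_0$. The channels
\[
\Pi_k[\rho]=P_k\rho P_k+\rho_0\,\Tr(I-P_k)\rho
\]
have finite-dimensional output, and $\Pi_k[\rho]\to\rho$ for every $\rho$.
Monotonicity and lower semicontinuity together give
\begin{equation}\label{approx}
\lim_{k\to\infty}H(\Pi_k[\rho]\,\|\,\Pi_k[\sigma])=H(\rho\|\sigma).
\end{equation}
The same is true for tensor products $\Pi_k^X\otimes\Pi_k^Y$ of such channels,
which also converge pointwise to the identity. Write (\ref{donald}) for the
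images of the states under $\Pi_k$, and (\ref{chain}) for their images under
$\Pi_k^X\otimes\Pi_k^Y$. Every term is nonnegative and converges to the
corresponding term for the original states, so both identities hold in general.

\end{document}
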